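\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\def\tpl{{|\mskip-1.5mu|\mskip-1.5mu|}}
\newcommand{\tn}[1]{{\tpl #1\tpl}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sw}{\mathsf w}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A cavity proof of ergodicity]{A cavity proof of the perturbative
ergodicity criterion for dissipative quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Bertini, De Sole, Posta, and Presilla
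for the exponential ergodicity of interacting dissipative qudits. We compare the
generator with the one obtained by averaging each Hamiltonian and jump operator
over a single site. The averaged operator is again of Lindblad form and does not
act on that site, so Duhamel's formula applies without any estimate on commutators
of generators with local derivatives. One resulting inequality gives the infinite
volume dynamics, its convergence to a unique stationary state, and the decay of
correlations, with constants no worse than the original ones. We also correct a
summation index in the original statement and recover its fermionic version.
\end{abstract}

\maketitle

\section{Introduction}

The observables of an open quantum lattice system evolve by a semigroup
$(\mc P_t)_{t\ge0}$ of unital completely positive maps on a quasi-local
$C^*$-algebra. In infinite volume there may be several stationary states. This
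should not happen when the generator has the form
\[
\mc L=\sum_{x\in\bb Z^d}L^0_x+\mc L_1,
\]
where $L^0_x$ relaxes the site $x$ at a positive rate and the interaction
$\mc L_1$ is weak.

For classical spins the standard result is the $M<\varepsilon$ criterion
\cite[Ch.~I]{Li}, proved by showing that the sum of the single site oscillations
of an observable contracts. Quantum oscillation seminorms go back to
\cite{MZ,RW}. Uniqueness at weak coupling, without reversibility, was proved in
\cite{CDS}. Bertini, De Sole, Posta, and Presilla \cite{BDPP} obtained an explicit
criterion $M<\lambda_1$. Here $\lambda_1$ is the single site gap, and $M$ measures
how much the coefficients of $\mc L_1$ depend on each site; no finite range or
decay rate is assumed. Oscillation seminorms have since been used to prove rapid
mixing in finite volume \cite{RSA,Z,SMBB}. Of these works \cite{SMBB} is the
closest, since it too adapts the seminorm to the single site generator. For the
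stability of rapid mixing in general we refer to \cite{MRSCT}.

The seminorm of \cite{BDPP} is built from the maps $E_{x,h}$ that extract the
$h$-th eigenmode of $L^0_x$. The proof there moves $E_{x,h}$ through the full
generator, and its longest step is the estimate of
$E_{x,h}\mc L_1-\mc L_1E_{x,h}$. As $E_{x,h}$ is not a derivation, this requires
expanding products of eigenmodes and tracking cancellations. The estimate is then
combined with an accretivity lemma to bound solutions of the resolvent equation.

We move $E_{x,h}$ only through an operator with which it commutes. In finite
volume, replace each Hamiltonian and jump operator by its average over the site
$x$, and call the resulting generator $\mc C_x$ the \emph{cavity generator}. Then
\[
\text{generator}=L^0_x+\mc C_x+\mc R_x .
\]
The first term acts on $E_{x,h}$ by an eigenvalue. The second commutes with
$E_{x,h}$ and, being of Lindblad form, generates contractions. Each summand of
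$\mc R_x$ has as a factor the fluctuation at $x$ of some coefficient, which is what
$M$ measures, so the triangle inequality bounds it. This is the proof of
Proposition~\ref{p:key}, from which the theorems follow in a few lines each.

Several ingredients are borrowed. The seminorm and the telescoping bound in
Lemma~\ref{l:basic} are those of \cite{BDPP}. Using Duhamel's formula in finite
volume is customary for oscillation seminorms \cite{MZ,RSA,SMBB}, and the range
condition for the generator is checked as in \cite[Ch.~I]{Li}. The cavity generator
is a variant of a device from the proofs of Lieb--Robinson bounds \cite{Po,NVZ},
where the terms meeting a given region are deleted. Deleting them would give a
condition on the norms of the coefficients, while averaging them gives one on their
gradients, as the theorem requires. We have not seen this averaging used for the
present purpose.

One summation index in the definition of $M$ in \cite{BDPP} has to be corrected.
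We explain this in Remark~\ref{r:compare}, and show in Section~\ref{s:ex} that the
criterion is false without the correction.

\medskip
\noindent\textbf{Frequently used notation}

\smallskip
\begin{tabular}{ll}
$E_x$, $F_x$ & average over the site $x$, and fluctuation $\mathrm{id}-E_x$\\
$\delta_x$, $\tn{\cdot}$ & dependence on the site $x$, and its sum over $x$ \eqref{e:delta}\\
$\mc L_\Lambda$, $\mc G_\Lambda$ & finite volume generators \eqref{e:fin}\\
$\Theta$, $M$ & influence matrix and its norm \eqref{e:theta}
\end{tabular}

\section{Interacting qudits: results}\label{s:res}

A \emph{quantum Feller semigroup} (QFS) on a unital $C^*$-algebra is a strongly
continuous semigroup of unital completely positive maps. Such maps are
contractions. Put
\[
D(u,v)f:=u[f,v]+[u,f]v ,
\]
which is bilinear in $(u,v)$. A \emph{Lindbladian} is a finite sum of terms
$i[k,\cdot\,]$ with $k=k^*$ and $D(\ell^*,\ell)$. We call the elements $k$ and
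$\ell$ its \emph{coefficients}. Every Lindbladian generates a QFS \cite{Lin}.

\subsection{One-qudit dynamics}

Let $A$ be a $C^*$-algebra of finite dimension $N+1\ge2$ with a faithful state
$\rho$. Let $L_0=\sum_{j\in I_0}D(\ell_j^{0*},\ell^0_j)$ be a Lindbladian on $A$,
self-adjoint for the inner product $\rho(a^*b)$. Fix an orthonormal basis
$e_0=\ind,e_1,\dots,e_N$ with $L_0e_h=-\lambda_he_h$ and
$0=\lambda_0\le\lambda_1\le\dots\le\lambda_N$. Set
$\eta:=\max_{h\ge1}\|e_h\|$; the normalization gives $\eta\ge1$.

\subsection{Observables and seminorms}

The letters $X,\Lambda$ denote finite subsets of $\bb Z^d$. Let
$\mc A_X=A^{\otimes X}$ and $\mc A^0=\bigcup_X\mc A_X$, and let $\mc A$ be the norm
completion of $\mc A^0$. We write $e_{x,h}$ and $L^0_x$ for the copies of $e_h$ and
$L_0$ at the site $x$. Since $\mc A=A\otimes\mc A_{\{x\}^c}$, each $f\in\mc A$ has a
unique expansion
\begin{equation}\label{e:exp}
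f=\sum_{h=0}^N(E_{x,h}f)\,e_{x,h},\qquad E_{x,h}f\in\mc A_{\{x\}^c}.
\end{equation}
Thus $E_{x,h}$ applies the functional $\rho(e_h^*\,\cdot\,)$ at $x$, and
\begin{equation}\label{e:mod}
E_{x,h}L^0_x=-\lambda_hE_{x,h},\qquad
E_{x,h}(ufv)=u(E_{x,h}f)v\quad\text{for }u,v\in\mc A_{\{x\}^c}.
\end{equation}
The maps $E_x:=E_{x,0}$ are unital, completely positive, and commute with each
other. Put $F_x:=\mathrm{id}-E_x$ and
\begin{equation}\label{e:delta}
\delta_x(f):=\sum_{h=1}^N\|E_{x,h}f\|,\qquad
\delta_X(f):=\sum_{x\in X}\delta_x(f),\qquad
\tn f:=\sum_{x\in\bb Z^d}\delta_x(f).
\end{equation}
We write $\delta(f)$ for the sequence $(\delta_x(f))_x$; inequalities between
sequences are entrywise. Let $\mc A^1\subset\mc A$ be the closure of $\mc A^0$ in the
norm $\|\cdot\|+\tn{\cdot}$.

\subsection{Interacting dynamics}

Let $\mc I$ be a countable set. Each $\alpha\in\mc I$ carries a finite set
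$\chi(\alpha)\subset\bb Z^d$ and elements $k_\alpha=k_\alpha^*$ and $\ell_\alpha$ of
$\mc A_{\chi(\alpha)}$, and $\chi$ has finite fibers. The generator is
\[
\mc L=\sum_{\alpha\in\mc I}L_\alpha,\qquad
L_\alpha=i[k_\alpha,\cdot\,]+D(\ell_\alpha^*,\ell_\alpha).
\]
The interaction has \emph{range} $R$ if $k_\alpha=\ell_\alpha=0$ whenever
$\diam\chi(\alpha)>R$. It is \emph{translation covariant} if $\bb Z^d$ acts on
$\mc I$ in such a way that $\chi(\alpha)$, $k_\alpha$, and $\ell_\alpha$ are
translated accordingly.

To view $\mc L$ as a perturbation, identify $\mc I_0:=\bb Z^d\times I_0$ with a
subset of $\mc I$ so that $x\in\chi(x,j)$. Let $\ell^0_\alpha$ be the copy of
$\ell^0_j$ at $x$ if $\alpha=(x,j)\in\mc I_0$, and zero if $\alpha\notin\mc I_0$. Put
$\ell^1_\alpha:=\ell_\alpha-\ell^0_\alpha$. Then
$\mc L=\sum_xL^0_x+\sum_\alpha L^1_\alpha$, with
\[
L^1_\alpha:=L_\alpha-D(\ell_\alpha^{0*},\ell_\alpha^0)
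=i[k_\alpha,\cdot\,]+\psum_{p,q}D(\ell_\alpha^{p*},\ell_\alpha^q).
\]
A primed sum always runs over $(p,q)=(0,1),(1,0),(1,1)$. The two ways of writing
$\mc L$ give two finite volume generators,
\begin{equation}\label{e:fin}
\mc L_\Lambda:=\sum_{\chi(\alpha)\subset\Lambda}L_\alpha,\qquad
\mc G_\Lambda:=\sum_{x\in\Lambda}L^0_x+\sum_{\chi(\alpha)\subset\Lambda}L^1_\alpha .
\end{equation}
Both are Lindbladians preserving $\mc A_\Lambda$. Indeed, $\mc G_\Lambda$ is
$\mc L_\Lambda$ plus the terms $D(\ell_\alpha^{0*},\ell^0_\alpha)$ with
$\alpha\in\Lambda\times I_0$ and $\chi(\alpha)\not\subset\Lambda$. Finally, set
\[
C_0:=2\eta\sup_x\sum_{\alpha\colon\chi(\alpha)\ni x}
\big(\|k_\alpha\|+2\|\ell_\alpha\|^2\big).
\]

\begin{lemma}\label{l:def}
Suppose $C_0<\infty$. For $f\in\mc A^1$ the series $\mc Lf$ converges and
$\|\mc Lf\|\le C_0\tn f$. For every nonnegative $\beta\in\ell_1(\bb Z^d)$, both
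$\mc L_\Lambda f$ and $\mc G_\Lambda f$ tend to $\mc Lf$ as $\Lambda\uparrow\bb Z^d$,
uniformly on $\{f\in\mc A^1\colon\delta(f)\le\beta\}$.
\end{lemma}

\subsection{Main results}

Define
\begin{equation}\label{e:theta}
\begin{split}
b_x(\alpha)&:=\psum_{p,q}\big(\|F_x\ell^p_\alpha\|\,\|\ell^q_\alpha\|
+\|\ell^p_\alpha\|\,\|F_x\ell^q_\alpha\|\big),\\
\theta_{x,y}&:=2\eta\sum_{\alpha\colon\chi(\alpha)\ni y}
\Big((1+N\eta\,\ind_{x=y})\,\delta_x(k_\alpha)+2N\,b_x(\alpha)\Big),\\
M&:=\sup_y\sum_x\theta_{x,y}.
\end{split}
\end{equation}
Thus $M$ is the norm of the matrix $\Theta=(\theta_{x,y})$ on $\ell_1(\bb Z^d)$.

\begin{theorem}\label{t:gen}
Suppose $C_0,M<\infty$, and give $\mc L$ the domain $\mc A^1$.
\begin{enumerate}[(i)]
\item The closure $\bar{\mc L}$ generates a QFS $(\mc P_t)_{t\ge0}$ on $\mc A$.
\item Both $\mc A^0$ and $\mc A^1$ are cores for $\bar{\mc L}$.
\item $e^{t\mc L_\Lambda}\to\mc P_t$ strongly as $\Lambda\uparrow\bb Z^d$.
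\item If $f\in\mc A^1$, then $\mc P_tf\in\mc A^1$ and
$\tn{\mc P_tf}\le e^{(M-\lambda_1)t}\tn f$.
\item Stationary states exist. They are exactly the states vanishing on
$\mc L\mc A^0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:erg}
Suppose $C_0<\infty$ and $M<\lambda_1$.
\begin{enumerate}[(i)]
\item There is exactly one stationary state $\pi$.
\item For $f\in\mc A^1$ and $t\ge0$,
\[
\|\mc P_tf-\pi(f)\ind\|\le
\min\Big\{2\eta,\frac{C_0}{\lambda_1-M}\Big\}\,e^{-(\lambda_1-M)t}\,\tn f .
\]
\item Suppose the range $R$ is finite, and take $\zeta>0$ with
$Me^{\zeta R}<\lambda_1$. There is a constant $C$ such that, for all
$\Lambda_1,\Lambda_2$ and $f_i\in\mc A_{\Lambda_i}$,
\[
|\pi(f_1f_2)-\pi(f_1)\pi(f_2)|\le
Ce^{-\zeta\dist(\Lambda_1,\Lambda_2)}\,\tn{f_1}\,\tn{f_2}.
\]
\end{enumerate}
\end{theorem}

Call $f\in\mc A_\Lambda$ \emph{one-Lipschitz} if, for each $x\in\Lambda$, its distance
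from $\mc A_{\Lambda\setminus\{x\}}$ is at most $1/2$. The specific quantum
one-Wasserstein distance \cite{DT} between translation invariant states is, in the
dual form of \cite{DMTL},
\[
w(\mu,\nu)=\sup_\Lambda\frac1{|\Lambda|}
\sup\big\{|\mu(f)-\nu(f)|\colon f=f^*\in\mc A_\Lambda\text{ one-Lipschitz}\big\}.
\]

\begin{theorem}\label{t:was}
Suppose $C_0<\infty$, $M<\lambda_1$, and that the interaction is translation
covariant. Then $\pi$ is translation invariant, and
$w(\mu\mc P_t,\pi)\le N\eta\,e^{-(\lambda_1-M)t}$ for every translation invariant
state $\mu$ and every $t\ge0$.
\end{theorem}

\begin{remark}\label{r:compare}
These statements contain \cite[Thms.~2.2--2.4]{BDPP}. They remain true when $M$ is
replaced by a larger number, and the constant of \cite{BDPP} is
$\sup_y\sum_x\tilde\theta_{x,y}$, where
\begin{equation}\label{e:old}
\begin{split}
\tilde\theta_{x,y}&=2N\eta\sum_{\alpha\colon\chi(\alpha)\ni y}
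\Big((1+\eta^2\ind_{x=y})\,\delta_x(k_\alpha)
+2(\eta^2+\ind_{x=y})\,\tilde b_x(\alpha)\Big),\\
\tilde b_x(\alpha)&=\psum_{p,q}\big(\delta_x(\ell^{p*}_\alpha)\,\|\ell^q_\alpha\|
+\|\ell^p_\alpha\|\,\delta_x(\ell^q_\alpha)\big).
\end{split}
\end{equation}
By \eqref{e:exp}, $\|F_xu\|=\|F_xu^*\|$ is at most both $\eta\,\delta_x(u)$ and
$\eta\,\delta_x(u^*)$. Hence $b_x\le\eta\,\tilde b_x$ and
$\theta_{x,y}\le\tilde\theta_{x,y}$.

Formula \eqref{e:old} differs from the printed one in two places. For
$\alpha\notin\mc I_0$, \cite{BDPP} has $\delta_x(\ell_\alpha^*)$ in both summands of
$\tilde b_x$, which does not affect the comparison. For $\alpha\in\mc I_0$, the printed
sum is over $\alpha\in\{y\}\times I_0$ instead of $\chi(\alpha)\ni y$. The two
conditions agree if each such $\chi(\alpha)$ is a single site. In general the proof of
\cite[Lem.~3.4]{BDPP} produces $\delta_y(f)$ for every $y\in\chi(\alpha)$, and so
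leads to \eqref{e:old}. Section~\ref{s:ex} shows that this correction is necessary.
\end{remark}

\section{Interacting qudits: proofs}\label{s:proofs}

\subsection{The cavity estimate}

\begin{lemma}\label{l:basic}
Let $f\in\mc A$ and $u,v\in\mc A_X$.
\begin{enumerate}[(a)]
\item $\delta_x(f)\le N\|f\|$ and $\|F_xf\|\le\eta\,\delta_x(f)$.
\item $\|[u,f]\|\le2\eta\|u\|\,\delta_X(f)$, and hence
$\|D(u,v)f\|\le4\eta\|u\|\|v\|\,\delta_X(f)$.
\item If $f\in\mc A^1$ and $\mu$ is a state, then $\|f-\mu(f)\ind\|\le2\eta\tn f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:exp} and orthonormality, $\sum_h(E_{x,h}f)^*E_{x,h}f=E_x(f^*f)$, so
$\|E_{x,h}f\|\le\|f\|$. This and \eqref{e:exp} give (a). Telescoping the product of
contractions $E_X:=\prod_{x\in X}E_x$, we get
\begin{equation}\label{e:tel}
\|f-E_Xf\|\le\sum_{x\in X}\|F_xf\|\le\eta\,\delta_X(f).
\end{equation}
As $E_Xf$ commutes with $u$, (b) follows. If $f\in\mc A_X$, then $E_Xf$ is a scalar,
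and \eqref{e:tel} bounds its distance from both $f$ and $\mu(f)\ind$. This proves (c)
on $\mc A^0$, and so on $\mc A^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:def}]
By Lemma~\ref{l:basic}(b), with suprema taken over $\delta(f)\le\beta$,
\[
\sum_\alpha\sup\|L_\alpha f\|\le C_0\|\beta\|_{\ell_1},\qquad
\sum_{\alpha}\sup\|D(\ell^{0*}_\alpha,\ell^0_\alpha)f\|
\le4\eta\sum_{j\in I_0}\|\ell^0_j\|^2\,\|\beta\|_{\ell_1}.
\]
So both series for $\mc Lf$ converge absolutely and uniformly, and \eqref{e:fin} are
their partial sums. The norm bound is the case $\beta=\delta(f)$.
\end{proof}

From now on $C_0,M<\infty$, and we write $Q^\Lambda_t:=e^{t\mc G_\Lambda}$.

\begin{proposition}\label{p:key}
For $f\in\mc A_\Lambda$ and $t\ge0$,
\[
\delta(Q^\Lambda_tf)\le e^{t(\Theta-\lambda_1)}\delta(f).
\]
\end{proposition}

\begin{proof}
Fix $x\in\Lambda$. Let $\mc C_x$ be the Lindbladian obtained from $\mc G_\Lambda$ on
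replacing each coefficient $u$ by $E_xu$. Its coefficients lie in $\mc A_{\{x\}^c}$,
so it commutes with $E_{x,h}$ by \eqref{e:mod}. Put
$\mc R_x:=\mc G_\Lambda-L^0_x-\mc C_x$ and $f_t:=Q^\Lambda_tf$. Then
\[
\frac{d}{dt}E_{x,h}f_t=(\mc C_x-\lambda_h)E_{x,h}f_t+E_{x,h}\mc R_xf_t .
\]
For $h\ge1$ the operator $e^{t(\mc C_x-\lambda_h)}$ has norm at most $e^{-\lambda_1t}$.
Duhamel's formula, summed over $h\ge1$, therefore gives
\begin{equation}\label{e:duh}
\delta_x(f_t)\le e^{-\lambda_1t}\delta_x(f)
+\int_0^te^{-\lambda_1(t-s)}\,\delta_x(\mc R_xf_s)\,ds .
\end{equation}

We claim that $\delta_x(\mc R_xg)\le(\Theta\delta(g))_x$ for $g\in\mc A_\Lambda$. The
replacement $u\mapsto E_xu$ fixes $L^0_y$ for $y\ne x$. It annihilates $L^0_x$, whose
coefficients become scalars. By bilinearity of $D$,
\[
\mc R_x=\sum_{\chi(\alpha)\subset\Lambda}\Big(i[F_xk_\alpha,\cdot\,]
+\psum_{p,q}\big(D(F_x\ell_\alpha^{p*},\ell_\alpha^q)
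+D(E_x\ell_\alpha^{p*},F_x\ell_\alpha^q)\big)\Big).
\]
Only indices with $x\in\chi(\alpha)$ contribute. Fix one, and write $X=\chi(\alpha)$
and $k=k_\alpha$. By Lemma~\ref{l:basic}(a,b), the primed sum contributes at most
$4N\eta\,b_x(\alpha)\,\delta_X(g)$ to $\delta_x(\mc R_xg)$. In the Hamiltonian term,
split $g=E_xg+F_xg$. For $h\ge1$, \eqref{e:mod} gives
\[
E_{x,h}[F_xk,E_xg]=[E_{x,h}k,E_xg]=E_x[E_{x,h}k,g].
\]
We apply Lemma~\ref{l:basic}(b) to this and Lemma~\ref{l:basic}(a) to $[F_xk,F_xg]$:
\[
\delta_x([F_xk,g])\le2\eta\,\delta_x(k)\,\delta_X(g)
+2N\eta^2\,\delta_x(k)\,\delta_x(g).
\]
The sum over $\alpha$ is at most $(\Theta\delta(g))_x$ by \eqref{e:theta}, as claimed.

Since $\delta_x(f_t)=0$ for $x\notin\Lambda$, the sequence
$\beta(t):=e^{\lambda_1t}\delta(f_t)$ satisfies
$\beta(t)\le\beta(0)+\int_0^t\Theta\beta(s)\,ds$. The matrix $\Theta$ is bounded and
has nonnegative entries, so iteration yields $\beta(t)\le e^{t\Theta}\beta(0)$.
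\end{proof}

\subsection{Semigroup generation}

We use the Trotter--Kato theorem in the following form \cite[Thm.~III.4.9]{EN}. Let
$\mc K_n$ generate contraction semigroups on a Banach space, and let $\mc K$ have
dense domain $\mc D$. Suppose that $\mc K_nf\to\mc Kf$ for $f\in\mc D$, and that
$(\lambda-\mc K)\mc D$ is dense for some $\lambda>0$. Then the closure of $\mc K$
generates a strongly continuous semigroup, which is the strong limit of
$e^{t\mc K_n}$.

\begin{proof}[Proof of Theorem \ref{t:gen}]
Take $\lambda>M$ and $f\in\mc A^0$. For large $\Lambda$ put
$g_\Lambda:=\int_0^\infty e^{-\lambda t}Q^\Lambda_tf\,dt\in\mc A_\Lambda$, so that
$(\lambda-\mc G_\Lambda)g_\Lambda=f$. Proposition~\ref{p:key} bounds
$\delta(g_\Lambda)$ by the fixed summable sequence
$(\lambda+\lambda_1-\Theta)^{-1}\delta(f)$. By Lemma~\ref{l:def},
\[
(\lambda-\mc L)g_\Lambda-f=(\mc G_\Lambda-\mc L)g_\Lambda\to0 .
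\]
Thus $(\lambda-\mc L)\mc A^0$ is dense. By the Trotter--Kato theorem, the closure of
$\mc L|_{\mc A^0}$ generates a semigroup $(\mc P_t)_{t\ge0}$, which is the strong limit
of both $Q^\Lambda_t$ and $e^{t\mc L_\Lambda}$. As such a limit, $\mc P_t$ is unital
and completely positive. The closure extends $\mc L|_{\mc A^1}$ because
$\|\mc Lf\|\le C_0\tn f$. This proves (i)--(iii).

For $f\in\mc A^0$, the bound of Proposition~\ref{p:key} passes to $\mc P_tf$, since
each $\delta_x$ is norm continuous. Dominated convergence then gives
$\tn{\mc P_tf-Q^\Lambda_tf}\to0$. So (iv) holds on $\mc A^0$, and by density on
$\mc A^1$.

The maps $\mu\mapsto\mu\mc P_t$ are commuting continuous affine maps of the weak*
compact convex set of states. The Markov--Kakutani theorem gives a common fixed point.
A state is stationary if and only if it vanishes on the range of $\bar{\mc L}$, and
$\mc L\mc A^0$ is dense in that range by (ii).
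\end{proof}

\subsection{Ergodicity and decay of correlations}

\begin{proof}[Proof of Theorem \ref{t:erg}]
Let $\pi$ be any stationary state and $f\in\mc A^1$. Since $\pi(\mc P_tf)=\pi(f)$,
Lemma~\ref{l:basic}(c) and Theorem~\ref{t:gen}(iv) give
\[
\|\mc P_tf-\pi(f)\ind\|\le2\eta\,e^{-(\lambda_1-M)t}\tn f .
\]
This determines $\pi$ on a dense set and proves (i). It also shows that
$\mc P_tf-\pi(f)\ind=-\int_t^\infty\mc L\mc P_sf\,ds$. The other bound in (ii) follows
from $\|\mc L\mc P_sf\|\le C_0e^{-(\lambda_1-M)s}\tn f$.

For (iii), we may assume $\chi(\alpha)=\{x\}$ whenever $\alpha=(x,j)\in\mc I_0$ and
$k_\alpha=\ell_\alpha=0$; this change preserves $\mc L$ and does not increase $M$.
Then $\theta_{x,y}=0$ for $|x-y|>R$. Hence $\Theta$ has norm at most $Me^{\zeta R}$ for
each of the weighted norms
\[
\|\beta\|_i:=\sum_xe^{\zeta\dist(x,\Lambda_i)}|\beta_x|,\qquad i=1,2.
\]
Take $\Lambda\supset\Lambda_1\cup\Lambda_2$, write $Q_t=Q^\Lambda_t$, and put
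$\kappa:=\lambda_1-Me^{\zeta R}>0$. By Proposition~\ref{p:key},
\begin{equation}\label{e:weight}
\|\delta(Q_sf_i)\|_i\le e^{-\kappa s}\tn{f_i}.
\end{equation}
As in \cite[Lem.~3.8]{BDPP}, differentiating $Q_{t-s}(Q_sf_1\,Q_sf_2)$ in $s$ gives
\begin{equation}\label{e:cov}
Q_t(f_1f_2)-Q_tf_1\,Q_tf_2=\int_0^tQ_{t-s}\Gamma(Q_sf_1,Q_sf_2)\,ds,
\end{equation}
where
\[
\Gamma(g_1,g_2):=\mc G_\Lambda(g_1g_2)-(\mc G_\Lambda g_1)g_2-g_1\mc G_\Lambda g_2
=2\sum_\ell[\ell^*,g_1][g_2,\ell]
\]
and $\ell$ runs over the jump operators of $\mc G_\Lambda$. By Lemma~\ref{l:basic}(b)
and $C_0<\infty$, there is a constant $K$, independent of $\Lambda$, such that
\[
\|\Gamma(g_1,g_2)\|\le K\sum_{|x-y|\le R}\delta_x(g_1)\,\delta_y(g_2)
\le Ke^{\zeta(R-\dist(\Lambda_1,\Lambda_2))}\|\delta(g_1)\|_1\|\delta(g_2)\|_2 .
\]
By \eqref{e:weight}, the norm of \eqref{e:cov} is at most
$Ce^{-\zeta\dist(\Lambda_1,\Lambda_2)}\tn{f_1}\,\tn{f_2}$ with
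$C=Ke^{\zeta R}/(2\kappa)$, uniformly in $t$ and $\Lambda$. Let
$\Lambda\uparrow\bb Z^d$ and then $t\to\infty$.
\end{proof}

\subsection{Convergence in the Wasserstein distance}

\begin{proof}[Proof of Theorem \ref{t:was}]
Translations commute with $\mc L$ on $\mc A^0$. By Theorem~\ref{t:gen}(v) every
translate of $\pi$ is stationary, and so equals $\pi$. For
$g\in\mc A_{\Lambda\setminus\{x\}}$ we have
$\delta_x(f)=\delta_x(f-g)\le N\|f-g\|$. A one-Lipschitz $f\in\mc A_\Lambda$ therefore
has $\tn f\le N|\Lambda|/2$, and Theorem~\ref{t:erg}(ii) gives
$|\mu(\mc P_tf)-\pi(f)|\le N\eta|\Lambda|e^{-(\lambda_1-M)t}$.
\end{proof}

\section{Interacting qudits: an example}\label{s:ex}

This section is not used in the proofs. It shows that uniqueness can fail if, for
$\alpha\in\mc I_0$, the sum in \eqref{e:old} is restricted to
$\alpha\in\{y\}\times I_0$.

Let $d=2$, let $A$ be the $2\times2$ matrices with the normalized trace, and take
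$(\ell^0_1,\ell^0_2,\ell^0_3)=(\sigma_1,\sigma_2,0)$, where $\sigma_j$ are the Pauli
matrices. Then $\lambda_1=4$, and on functions of $\sigma_3$ the generator $L_0$ flips
the spin at rate $4$. Consider a nearest neighbor stochastic Ising model on the
sublattice $n\bb Z^2$, at a fixed temperature low enough for it to have two invariant
measures \cite[Ch.~IV]{Li}. Rescale time so that its flip rates satisfy $c_z\ge4$, and
regard $c_z$ as a function of the operators $\sigma_3$ at $z$ and at its four
neighbors in $n\bb Z^2$.

Put $\mc I=\mc I_0$, $k_\alpha=0$, $\ell_{(y,j)}=\ell^0_{(y,j)}$ for $j=1,2$, and
\[
\ell_{(y,3)}=\frac1n\,\sigma_{z,1}\sqrt{(c_z-4)/2}\qquad
\text{for }z\in n\bb Z^2,\quad y\in z+\{0,\dots,n-1\}^2 .
\]
Let $\chi(y,j)$ consist of $y$ and the support of $\ell_{(y,j)}$. Each $y$ labels just
one nonzero $\ell^1_\alpha$, of norm $O(1/n)$ and supported on five sites. The
restricted sum thus gives a constant $O(n^{-2})$, smaller than $\lambda_1$ for large
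$n$.

However, the $n^2$ operators attached to $z$ together flip the spin at $z$ at rate
$c_z-4$. So $\mc P_t$, which exists by Theorem~\ref{t:gen}, acts as the Ising semigroup
on the algebra generated by $\sigma_{z,3}$, $z\in n\bb Z^2$. The states extending a
given invariant measure form a nonempty compact convex set preserved by $\mc P_t$. By
the Markov--Kakutani theorem, each of the two measures extends to a stationary state.

\section{Interacting fermions}

Sections 3.2--3.4 apply to fermions as well, once the estimates of Section 3.1 are
available. The local derivatives now obey a Leibniz rule, so no cavity is needed. The
computation of commutators below is that of \cite[\S5]{BDPP}, and the intertwining
relation it contains is in \cite{CM}.

\subsection{Dynamics and main result}

Let $a_x$ be the annihilation operators on the fermionic Fock space $\mc H$ over
$\bb Z^d$, and let $\sw$ be the parity operator. The operators $v_x:=\sw a_x$ also
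satisfy the canonical anticommutation relations. Let $\mc A_X$ and $\mc V_X$ be the
unital $*$-algebras generated by the $a_x$, respectively the $v_x$, with $x\in X$. If
$X\cap Y=\emptyset$, then $\mc V_X$ commutes with $\mc A_Y$. Put
\[
\delta_x(f):=\|[v_x,f]\|+\|[v_x^*,f]\|,\qquad
\check\delta_x(u):=\|[a_x,u]\|+\|[a_x^*,u]\|,
\]
and define $\mc A^0$, $\mc A^1$, $\mc A$, and $\tn\cdot$ as before. For $h\in\bb R$ let
\[
L^0_x:=e^{h/2}D(v_x,v_x^*)+e^{-h/2}D(v_x^*,v_x),\qquad\lambda_1:=2\cosh(h/2).
\]
Let $L^1_\alpha:=i[k_\alpha,\cdot\,]+D(\ell_\alpha^*,\ell_\alpha)$, where
$k_\alpha=k_\alpha^*\in\mc V_{\chi(\alpha)}$ is even and
$\ell_\alpha\in\mc V_{\chi(\alpha)}$ is even or odd. Set
$\mc L:=\sum_xL^0_x+\sum_\alpha L^1_\alpha$, and let $\mc L_\Lambda=\mc G_\Lambda$ be
given by the second formula in \eqref{e:fin}. This is a Lindbladian on $\mc B(\mc H)$.
It preserves $\mc A$ and $\mc A_\Lambda$, because the even part of $\mc V_X$ lies in
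$\mc A_X$ and the odd part in $\sw\mc A_X$. Finally, let
\begin{align*}
C_0&:=\lambda_1+2\sup_x\sum_{\alpha\colon\chi(\alpha)\ni x}
\big(\|k_\alpha\|+2\|\ell_\alpha\|^2\big),\\
\theta_{x,y}&:=\sum_{\alpha\colon\chi(\alpha)\ni y}
\big(2\delta_x(k_\alpha)+8\|\ell_\alpha\|\,\check\delta_x(\ell_\alpha)\big),
\qquad M:=\sup_y\sum_x\theta_{x,y}.
\end{align*}

\begin{theorem}
With these definitions, Lemma~\ref{l:def} and Theorems~\ref{t:gen}--\ref{t:was} hold
with $\eta=1$ and $N=4$.
\end{theorem}

This contains \cite[Thms.~5.2, 5.3]{BDPP}, where $C_0$ is no smaller and $M$ is twice
as large.

\subsection{Proof}

Clearly $\delta_x(f)\le4\|f\|$. The self-adjoint unitaries $\gamma=v_x+v_x^*$ and
$\gamma=i(v_x-v_x^*)$, $x\in X$, anticommute. So the maps
$f\mapsto\frac12(f+\gamma f\gamma)$ are commuting contractive projections, and each
moves $f$ by at most $\delta_x(f)/2$. Their product $E_X$ therefore satisfies
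$\|f-E_Xf\|\le\delta_X(f)$, and $E_Xf$ commutes with $\mc V_X$. Conjugation by each
$\gamma$ changes the sign of exactly one of the generators $a_y\pm a_y^*$, so $E_X$
maps $\mc A_X$ to scalars. As before, we obtain Lemma~\ref{l:basic}(b) for
$u,v\in\mc V_X$, and Lemma~\ref{l:basic}(c). Together with
$\|L^0_xf\|\le\lambda_1\delta_x(f)$, this gives Lemma~\ref{l:def}.

It remains to prove Proposition~\ref{p:key}. Fix $x\in\Lambda$ and
$c\in\{v_x,v_x^*\}$, and put $\partial:=\sw[c,\cdot\,]$. For $u\in\mc V_X$ with
$\sw u\sw=su$, $s=\pm1$, let $u':=cu-suc$. Then $u'\in\mc V_X$, and $u'=0$ if
$x\notin X$. Moreover $\|u'\|=\|[\sw c,u]\|$, which sums over the two choices of $c$ to
$\check\delta_x(u)=\check\delta_x(u^*)$. From
\[
[c,u^*fu]=su^*[c,f]u+(u^*)'fu+su^*fu'
\]
and its special case $f=\ind$, we get
\begin{equation}\label{e:leib}
\partial D(u^*,u)f-D(u^*,u)\partial f=\sw\big(D((u^*)',u)f+sD(u^*,u')f\big).
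\end{equation}
For $u=v_y$ or $u=v_y^*$, the right-hand side is $-\ind_{x=y}\,\partial f$. Hence
$f_t=Q^\Lambda_tf$ satisfies
\[
\frac d{dt}\partial f_t=(\mc G_\Lambda-\lambda_1)\partial f_t
+\sum_{\chi(\alpha)\subset\Lambda}(\partial L^1_\alpha-L^1_\alpha\partial)f_t .
\]
For even $k$ we have $\partial[k,f]-[k,\partial f]=\sw[k',f]$ with $k'=[c,k]$. By this,
\eqref{e:leib}, and Lemma~\ref{l:basic}(b), the norms of the last sum for the two
choices of $c$ add up to at most $(\Theta\delta(f_t))_x$. Duhamel's formula gives
\eqref{e:duh} with $(\Theta\delta(f_s))_x$ in place of $\delta_x(\mc R_xf_s)$, and
iteration proves Proposition~\ref{p:key}. The proofs in Sections 3.2--3.4 now apply
unchanged. \qed

\end{document}
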